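\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\hat}{\widehat}
\renewcommand{\theenumi}{\alph{enumi}}

\title[Sharp Fourier inequalities without radial symmetry]{Sharp Fourier inequalities without radial symmetry: the completely positive semidefinite cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

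\begin{abstract}
Edwin found the best exponential constant in an $L^2$-$L^1$ Fourier inequality for radial functions, and asked what happens without symmetry. We answer this, and his question about $L^1$ entropic uncertainty, for completely positive semidefinite functions. These form a cone invariant under the Fourier transform and all linear changes of variables. In every dimension they satisfy $\|f\|_2^2\le(\sqrt2e^{-2G/\pi})^d\|f\|_1\|\hat f\|_1$, where $G$ is Catalan's constant, and $\HH(f)+\HH(\hat f)\ge d\log(2e/\pi)$. Both constants are optimal. The first comes from counting spanning trees of the square lattice, and the second from a sharp entropy inequality for pure bipartite quantum states.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The sign uncertainty principle of Bourgain, Clozel and Kahane \cite{BCK} asks how soon a Fourier eigenfunction on $\R^d$ that vanishes at the origin can make its last sign change. OpenAI \cite{OpenAI} showed that the critical radius is $(1+o(1))\sqrt d/\pi$. The ball of this radius has volume $(2e/\pi+o(1))^{d/2}$. The proof reduces to radial functions and then uses complex analysis in one variable, so it says nothing about sets other than balls.

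Edwin \cite{Ed1,Ed2} approached general sets through Fourier inequalities. Write $\hat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\dd x$. He showed that
\begin{equation}\label{old}
\|f\|_2^2\le(2/e)^{d/2}\|f\|_1\|\hat f\|_1
\end{equation}
whenever $f$ and $\hat f$ are real and integrable. For radial $f$ he showed that the best constant is $(\gamma+o(1))^d$, where
\[
\gamma\coloneqq\sqrt2\,e^{-2G/\pi}=0.7893\ldots<0.8577\ldots=\sqrt{2/e}
\]
and $G$ is Catalan's constant. Let $\HH(f)$ denote the Shannon entropy of the density $|f|/\|f\|_1$; we use the same symbol for the entropy of a random vector. The following questions are raised in \cite{Ed2}, as routes to bounding the measure of the set where an eigenfunction is non-positive.

\begin{problem}\label{prob}
Is $\gamma$ still the right constant without radial symmetry? How small can $\HH(f)+\HH(\hat f)$ be?
\end{problem}

We solve both parts when symmetry is replaced by a positivity condition, which for finite matrices is due to Laurent and Piovesan \cite{LP}.

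\begin{definition}
A non-zero continuous $f\in L^1(\R^d)$ is \emph{completely positive semidefinite}, written $f\in\PP^d$, if for all $x_1,\dots,x_n\in\R^d$ the matrix $(f(x_i-x_j))$ is a limit of matrices $(\tr A_iA_j)$. Here $A_1,\dots,A_n$ are positive semidefinite matrices of any common size.
\end{definition}

Such a function is non-negative and positive definite, so $\|\hat f\|_1=f(0)$. The cone $\PP^d$ contains the autocorrelation of any non-zero $\varphi\ge0$ in $L^1\cap L^2$, and it contains $|\psi|^2$ for any non-zero continuous positive definite $\psi\in L^2$. It is closed under sums, products, convolutions, invertible linear changes of variables and the Fourier transform. Kernels of the form $\tr A_xA_y$ also underlie the recent bounds for codes in \cite[Chapter 2]{OpenAI} and \cite{AG,Sal1,Sal2}.

\begin{theorem}\label{thmL2}
For every $d\ge1$ and $f\in\PP^d$,
\[
\|f\|_2^2\le\gamma^d\,\|f\|_1\|\hat f\|_1 .
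\]
\end{theorem}

\begin{theorem}\label{thmH}
For every $d\ge1$ and $f\in\PP^d$,
\begin{equation}\label{onesided}
\HH(f)\ge\log\frac{\|f\|_1}{\|\hat f\|_1}+\frac d2\log\frac{2e}{\pi}.
\end{equation}
Consequently $\HH(f)+\HH(\hat f)\ge d\log(2e/\pi)$.
\end{theorem}

\begin{theorem}\label{thmsharp}
There are $g_d\in\PP^d$ with $\hat{g_d}=g_d$ and $\|g_d\|_1=1$ such that
\[
\|g_d\|_2^2=(\gamma+o(1))^d,\qquad \HH(g_d)=\frac d2\log\frac{2e}\pi+o(d).
\]
Thus neither $\gamma$ nor $2e/\pi$ can be improved.
\end{theorem}

For comparison, \eqref{old} gives \eqref{onesided} with $e/2=1.359\ldots$ in place of $2e/\pi=1.730\ldots$. By Cauchy--Schwarz, Theorem \ref{thmL2} gives a concentration inequality of the type sought in \cite{Ed2}: for $f\in\PP^d$ and arbitrary measurable sets $S,\Sigma$,
\[
\Big(\int_Sf\Big)\Big(\int_\Sigma\hat f\Big)\le\gamma^d\sqrt{|S||\Sigma|}\;\|f\|_1\|\hat f\|_1 .
\]
Theorem \ref{thmH} singles out the ball of radius $\sqrt d/\pi$ among all shapes. For instance, let $f=\hat f\in\PP^m$ and $d=mk$. By the law of large numbers, any set carrying half the mass of $f^{\otimes k}$ has volume at least $(2e/\pi-o(1))^{d/2}$ as $k\to\infty$.

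Our proofs use the factorisation $\tr A_xA_y$ in an essential way. We do not settle Problem \ref{prob}, or the definite-set problem of \cite{Ed2}, for arbitrary signed functions.

Theorems \ref{thmL2} and \ref{thmH} can also be read as convolution inequalities. Every member of $\PP^d$ is a limit of functions
\begin{equation}\label{fA}
f_A(x)\coloneqq\int_{\R^d}\tr\big(A(u+x)A(u)\big)\dd u,
\end{equation}
where $A$ takes positive semidefinite matrix values. For scalar $A$, the sharp Young inequality \cite{Beckner,BL} and the entropy power inequality \cite{Stam} give the two theorems with the constants $4/(3\sqrt3)=0.7698\ldots$ and $2$. Our results determine what these constants become when the values of $A$ need not commute.

We deduce Theorem \ref{thmH} from a statement about quantum measurements. A \emph{pair} on $\R^d$ is a triple $\Pi=(\Psi,E,F)$ consisting of:
\begin{enumerate}
\item a linear map $\Psi\colon H_B\to H_A$ of finite-dimensional Hilbert spaces, with $\tr\Psi^*\Psi=1$;
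\item measurable families of operators $E(x)\ge0$ on $H_A$ and $F(x)\ge0$ on $H_B$, with $\int E=I$ and $\int F=I$, and with norms $O(e^{-c|x|^2})$ for some $c>0$.
\end{enumerate}
A pair defines random vectors $X,Y$ with joint density $\tr(\Psi^*E(x)\Psi F(y))$. These are the outcomes of local measurements on a pure state. For a matrix-valued $\sigma\ge0$, put
\[
\hh(\sigma)\coloneqq\int\eta(\sigma(x))\dd x-\eta\Big(\int\sigma\Big),\qquad \eta(M)\coloneqq-\tr M\log M,
\]
and set
\[
\hh(\Pi)\coloneqq\tfrac12\hh(\Psi^*E\Psi)+\tfrac12\hh(\Psi F\Psi^*).
\]
This is the average of the conditional entropies usually written $h(X|B)$ and $h(Y|A)$.

\begin{theorem}\label{thmQ}
Every pair $\Pi$ on $\R^d$ satisfies
\[
\HH(X-Y)\ge\hh(\Pi)+\frac d2\log\frac{2e}{\pi}.
\]
The constant is optimal in each dimension $d$.
\end{theorem}

When $\Psi\ge0$ and $E=F$, the vector $Y$ is the estimate of $X$ made by the pretty good measurement. Alrabiah and Guruswami \cite{AG} bound codes by comparing the error of this measurement with the capacity of a classical--quantum channel, and Salmon \cite{Sal1,Sal2} found the limit of their method for binary codes. Theorem \ref{thmQ} gives the exact limit of this comparison on $\R^d$, over all error distributions. Note that $2^{-d}(2e/\pi)^{d/2}$ is the exponential rate of the Cohn--Elkies packing bound found in \cite{OpenAI}.

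Section \ref{prelim} records the basic properties of $\PP^d$. Theorem \ref{thmL2} is proved in Section \ref{upper}, Theorems \ref{thmQ} and \ref{thmH} in Section \ref{entropy}, and Theorem \ref{thmsharp} in Section \ref{lower}.

\subsection{Disclosure on AI use}
This paper was written by an AI model. No proof relies on machine computation, and none has been formally verified.

\section{Preliminaries}\label{prelim}

For matrices, $\|\cdot\|_2$ is the Hilbert--Schmidt norm and $\|\cdot\|$ is the operator norm. By a \emph{step function} we mean a matrix-valued function that vanishes outside a cube $Q$, and is constant and positive definite on each cell of a partition of $Q$ into equal cubes. Let $\Lambda_\ell(x)\coloneqq\prod_{k=1}^d(1-|x_k|/\ell)_+$.

\begin{lemma}\label{cone}\leavevmode
\begin{enumerate}
\item If $A\ge0$ is a non-zero matrix-valued function in $L^1\cap L^2$, then $f_A\in\PP^d$.
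\item If $f\in\PP^d$, then $f\Lambda_\ell$ is a uniform limit of functions $f_A$, with $A$ a step function on $[0,\ell)^d$.
\item $\PP^d$ has the closure properties listed in the introduction.
\end{enumerate}
\end{lemma}

\begin{proof}
Direct sums and tensor products show that the limits of matrices $(\tr A_iA_j)$ form a closed convex cone, which is also closed under entrywise products. Part (a) follows, because $f_A(x_i-x_j)=\int\tr A(u+x_i)A(u+x_j)\dd u$.

For (b), partition $[0,\ell)^d$ into cubes $Q_i$ of side $\eps$ and centre $x_i$. Choose positive definite $A_i$ with $|\tr A_iA_j-f(x_i-x_j)|\le\eps$, and set $A=\ell^{-d/2}A_i$ on $Q_i$. Uniform continuity of $f$ gives $f_A\to f\Lambda_\ell$ uniformly as $\eps\to0$.

In (c), sums, products and linear changes of variables are immediate. Convolutions follow once we treat the Fourier transform. For $A$ of size $N$, define $V_\xi\colon\mathbb C^N\to L^2(\R^d;\mathbb C^N)$ by $(V_\xi v)(u)=e^{2\pi i\xi\cdot u}A(u)^{1/2}v$. Then
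\[
\hat{f_A}(\xi-\xi')=\|\hat A(\xi-\xi')\|_2^2=\|V_\xi^*V_{\xi'}\|_2^2=\tr\big(V_\xi V_\xi^*\,V_{\xi'}V_{\xi'}^*\big),
\]
and the operators $V_\xi V_\xi^*$ are positive and of finite rank. By (b), $\hat f$ is a pointwise limit of such functions $\hat{f_A}$. It is also continuous and integrable, so $\hat f\in\PP^d$.
\end{proof}

\begin{lemma}\label{reduce}
It suffices to prove Theorem \ref{thmL2} and \eqref{onesided} for $f=f_A$, with $A$ a step function.
\end{lemma}

\begin{proof}
The quantities $f(0)$, $\int f$, $\int f^2$ and $-\int f\log f$ are continuous under uniform convergence on a fixed compact set. So both inequalities pass from the $f_A$ to $f\Lambda_\ell$. Scale $f$ so that $f\le1/e$. Since $-t\log t$ increases on $[0,1/e]$, monotone convergence applies as $\ell\to\infty$.
\end{proof}

\section{Proof of the $L^2$ bound}\label{upper}

We bound the pairing of $f$ with a kernel $K$ by the partition function of a spin model on the square lattice with edge weight $K$. This partition function can then be estimated with no symmetry assumption on $K$. The first step is in the spirit of reflection positivity \cite{FILS} and Baxter's variational principle \cite{Baxter}. The contraction $\Phi$ below comes from Pisier's operator Hilbert space \cite{Pisier}.

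For $L\ge2$, let $\Gamma_L$ be the graph on $\{(a,b)\in(\mathbb Z/2L)^2:a\equiv b\bmod2\}$ in which neighbours differ by $(\pm1,\pm1)$. It is a square lattice on a torus, with $\nu=2L^2$ vertices and $2\nu$ edges, and it is connected and edge-transitive. Orient each edge from its even end to its odd end. For an $n\times n$ matrix $(K_{ij})$ with non-negative entries, put
\[
Z_L\coloneqq\sum_{\phi\colon\Gamma_L\to\{1,\dots,n\}}\ \prod_{\text{edges }st}K_{\phi(s)\phi(t)} .
\]

\begin{lemma}\label{lattice}
Let $A_1,\dots,A_n$ be positive definite $N\times N$ matrices with sum $S$. Then
\[
\sum_{i,j}K_{ij}\tr A_iA_j\le\Big(\tr S^2\cdot\sum_i\tr A_i^2\Big)^{1/2}\liminf_{L\to\infty}Z_L^{1/(2\nu)} .
\]
\end{lemma}

\begin{proof}
Put $R_i=A_i^{1/4}S^{-1/4}$ and $B_i=R_i^*R_i$. We first claim that the map $\Phi(U)=(R_iUR_i^*)_{i=1}^n$ is a contraction in the Hilbert--Schmidt norm. Let $U'=S^{-1/4}US^{-1/4}$. The function $A\mapsto\tr(U'^*A^{1/2}U'A^{1/2})$ is concave on positive matrices, by the Wigner--Yanase--Lieb theorem \cite{Lieb}. It is homogeneous of degree one, and hence superadditive. Therefore
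\[
\sum_i\|R_iUR_i^*\|_2^2=\sum_i\tr(U'^*A_i^{1/2}U'A_i^{1/2})\le\tr(U'^*S^{1/2}U'S^{1/2})=\|U\|_2^2 .
\]

On the Hilbert space of $n$-tuples of matrices, define
\[
(\mathcal MW)_j=\sum_iK_{ij}R_i^*W_iR_j^* .
\]
Take $W_i=A_i^{3/4}S^{1/4}$. Then $R_i^*W_i=S^{-1/4}A_iS^{1/4}$, so
\[
\sum_{i,j}K_{ij}\tr A_iA_j=\sum_j\tr\big((\mathcal MW)_jW_j\big)\le\|\mathcal M\|\sum_i\|W_i\|_2^2 .
\]
By Cauchy--Schwarz and the claim,
\[
\sum_i\|W_i\|_2^2=\sum_i\tr(A_i\,R_iSR_i^*)\le\Big(\sum_i\tr A_i^2\Big)^{1/2}\|S\|_2 .
\]

It remains to bound $\|\mathcal M\|$. We have
\[
(\mathcal M^*\mathcal MW)_{i'}=\sum_{i,j}K_{i'j}K_{ij}\,R_{i'}R_i^*\,W_i\,B_j .
\]
For $\mathbf i,\mathbf j\in\{1,\dots,n\}^L$, with indices read modulo $L$, set
\[
\psi(\mathbf i)=\tr(B_{i_1}\cdots B_{i_L}),\qquad T(\mathbf i,\mathbf j)=\prod_{l=1}^LK_{i_lj_l}K_{i_{l+1}j_l}.
\]
The linear map $U\mapsto CUC'$ has trace $\tr C\cdot\tr C'$, and $\Phi^*\Phi(U)=\sum_iB_iUB_i$. Expanding the $L$-th powers therefore gives
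\[
\Tr(\mathcal M^*\mathcal M)^L=\sum_{\mathbf i,\mathbf j}\overline{\psi(\mathbf i)}\,T(\mathbf i,\mathbf j)\,\psi(\mathbf j),
\qquad
\sum_{\mathbf i}|\psi(\mathbf i)|^2=\Tr(\Phi^*\Phi)^L\le N^2 .
\]
Finally, $T$ is the transfer matrix between consecutive rows of $\Gamma_L$, so $\Tr(TT^*)^L=Z_L$. Hence
\[
\|\mathcal M\|^{2L}\le N^2\|T\|\le N^2Z_L^{1/(2L)} .
\]
Take $2L$-th roots and let $L\to\infty$.
\end{proof}

\begin{lemma}\label{trees}
Let $K\ge0$ be continuous and compactly supported on $\R^d$. Let
\[
I_L\coloneqq\int\prod_{\textup{edges }st}K(\phi(s)-\phi(t))\dd\phi,
\]
where the integral runs over maps $\phi\colon\Gamma_L\to\R^d$ vanishing at one fixed vertex. Then $\limsup_LI_L^{1/(2\nu)}\le\gamma^{d/2}\|K\|_2$.
\end{lemma}

\begin{proof}
We use Ball's form \cite{Ball} of the Brascamp--Lieb inequality \cite{BL}. If unit vectors $\theta_e$ in a Euclidean space $\mathcal W$ satisfy $c\sum_e\theta_e\otimes\theta_e=I$, then for all $k_e\ge0$,
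\[
\int_{\mathcal W}\prod_ek_e(\langle w,\theta_e\rangle)^c\dd w\le\prod_e\Big(\int k_e\Big)^c .
\]
Applying this to one coordinate at a time extends it to $w\in\mathcal W\otimes\R^d$ and functions $k_e$ on $\R^d$.

Let $\mathcal W\subset\R^{2\nu}$ be the space of gradients of real functions on $\Gamma_L$. It has dimension $\nu-1$. By edge-transitivity, the projections of the coordinate vectors onto $\mathcal W$ all have the same squared length $c=(\nu-1)/(2\nu)$. Write these projections as $\sqrt c\,\theta_e$. Then $c\sum_e\theta_e\otimes\theta_e=I$ on $\mathcal W$, and $w_e=\sqrt c\,\langle w,\theta_e\rangle$.

By the matrix-tree theorem, the map from $\phi$ to its gradient has Jacobian $\tau_L^{d/2}$, where $\tau_L$ is the number of spanning trees of $\Gamma_L$. Taking $k_e(y)=K(\sqrt c\,y)^{1/c}$, we get
\[
I_L\le\tau_L^{-d/2}\,c^{-d(\nu-1)/2}\,\|K\|_{1/c}^{2\nu}.
\]
The spanning tree entropy of the square lattice is classical (see \cite{Lyons}):
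\[
\lim_{L\to\infty}\frac{\log\tau_L}{\nu}=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\log(4-4\cos s\cos t)\dd s\dd t=\frac{4G}\pi .
\]
Since $c\to1/2$, the $2\nu$-th root of our bound tends to $e^{-dG/\pi}2^{d/4}\|K\|_2=\gamma^{d/2}\|K\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmL2}]
Let $f=f_A$, with $A$ a step function on $Q$, and take $K=f$. Refine the partition of $Q$ into cubes $Q_i$ of volume $v$, and put
\[
A_i=\int_{Q_i}A,\qquad K_{ij}=\inf_{x\in Q_i,\ y\in Q_j}K(x-y).
\]
Then $\tr S^2=\|f\|_1$, $\sum_i\tr A_i^2=vf(0)$ and $Z_L\le v^{-\nu}|Q|I_L$. When Lemmas \ref{lattice} and \ref{trees} are combined, the powers of $v$ cancel, leaving
\[
\sum_{i,j}K_{ij}\tr A_iA_j\le\gamma^{d/2}\|f\|_2\big(\|f\|_1f(0)\big)^{1/2}.
\]
The left side tends to $\int Kf=\|f\|_2^2$ as $v\to0$. Lemma \ref{reduce} finishes the proof.
\end{proof}

\section{Proof of the entropic bound}\label{entropy}

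We first prove Theorem \ref{thmQ} on the line with variance in place of entropy, and construct Gaussian pairs that nearly attain this bound. A chain rule then lets us use those pairs to upgrade variance to entropy.

Some elementary facts will be used without comment. The functional $\hh(\sigma)$ is homogeneous of degree one. The quantity $\hh(\Pi)$ is additive under tensor products of pairs, and is unchanged by translating $E$. It increases by $\log|\det T|$ when an invertible linear map $T$ is applied to both $X$ and $Y$.

\begin{lemma}\label{variance}
Every pair on $\R$ satisfies $\hh(\Pi)\le\frac12\log\big(\pi^2\Var(X-Y)\big)$.
\end{lemma}

\begin{proof}
We use a matrix version of the harmonic majorisation in \cite{OpenAI,Ed2}. Translate $E$ so that $X-Y$ has mean zero, and let $V$ be its variance. Using the polar decomposition of $\Psi$ and compressing $E$ and $F$, we may assume that $H_A=H_B$ and $\Psi=\lambda^{1/2}$ with $\lambda$ positive definite. Put $\sigma=\Psi E\Psi$ and $\sigma'=\Psi F\Psi$. Both have integral $\lambda$. For $a>0$, define
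\begin{align*}
p_z(x,y)&=\tr\big(\sigma(x)^{1-z/2}\,\lambda^{(z-1)/2}\,\sigma'(y)^{1-z/2}\,\lambda^{(z-1)/2}\big),\\
\varphi(z)&=\iint p_z(x,y)\,e^{-\pi a\tan(\pi z/2)(x-y)^2}\dd x\dd y .
\end{align*}
By Gaussian decay, $\varphi$ is bounded and holomorphic on the strip $0<\Re z<1$. It is continuous up to the boundary except at $z=1$, and holomorphic near $z=0$. Since $p_0$ is the density of $(X,Y)$, we have $\varphi(0)=1$ and
\[
\varphi'(0)=\frac12\int\eta(\sigma)+\frac12\int\eta(\sigma')-\eta(\lambda)-\frac{\pi^2a}2V=\hh(\Pi)-\frac{\pi^2a}2V .
\]

On the line $z=it$ the exponential has modulus one. With $C=\lambda^{(it-1)/2}$,
\[
|p_{it}(x,y)|\le\|\sigma(x)^{1/2}C\sigma'(y)^{1/2}\|_2\,\|\sigma'(y)^{1/2}C\sigma(x)^{1/2}\|_2 .
\]
The square of each factor integrates to $\tr(\lambda C\lambda C^*)=1$. Hence $|\varphi(it)|\le1$.

On the line $z=1+it$ we have $\tan(\pi z/2)=iv$, where $v=\coth(\pi t/2)$. Here $p_z(x,y)=\tr(U(x)U'(y))$, with $U=\sigma^{(1-it)/2}\lambda^{it/2}$ and $U'$ defined likewise from $\sigma'$. Both $\int\|U\|_2^2$ and $\int\|U'\|_2^2$ equal $1$. By Plancherel, convolution with $e^{-i\pi avx^2}$ has norm $|av|^{-1/2}$ on $L^2(\R)$. Hence $|\varphi(1+it)|\le|av|^{-1/2}$.

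The map $w=\tan(\pi z/2)$ takes the strip onto the right half-plane. It takes the two boundary lines to $\{iv:|v|<1\}$ and $\{iv:|v|>1\}$. So for $w>0$, Poisson's inequality gives
\[
\log|\varphi(z)|\le-\frac1\pi\int_1^\infty\frac{w\log(av)}{w^2+v^2}\dd v .
\]
Dividing by $w$ and letting $w\to0$, we find $2\varphi'(0)\le-\log a-1$. Now take $a=1/(\pi^2V)$.
\end{proof}

The next construction uses interlacing Chebyshev nodes. Interlacing spectra play a similar role in the constructions for codes in \cite[Chapter 2]{OpenAI} and \cite{Sal1,Sal2}.

\begin{lemma}\label{gauss}
There are pairs $\Pi_n$ on $\R$, with $\Psi$ positive definite and $E=F$, such that $X-Y$ has mean $0$ and variance $1$, its law tends to the standard normal law, and $\hh(\Pi_n)\to\log\pi$.
\end{lemma}

\begin{proof}
We work first in $L^2(\R^n)$ and truncate at the end. Put
\[
\alpha_j=\frac{(2j-1)\pi}{4n}\quad(1\le j\le n),\qquad\beta_j=\frac{j\pi}{2n}\quad(1\le j<n).
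\]
Let $\Psi$ be the positive operator of Hilbert--Schmidt norm one with kernel
\[
\Psi(u,v)\propto\exp\Big(-\frac14\sum_j\big(u_j^2+v_j^2-2u_jv_j\cos\alpha_j\big)\Big).
\]
Under the density $\Psi(u,v)^2$, the couples $(u_j,v_j)$ are independent Gaussians with variances $\csc^2\alpha_j$ and correlation $\cos\alpha_j$. Let $X=\sum u_j$ and $Y=\sum v_j$. Then $X-Y$ is a centred Gaussian, and
\begin{equation}\label{varn}
\Var(X-Y)=\sum_j\frac2{1+\cos\alpha_j}=(1+o(1))\frac{4n}\pi .
\end{equation}

The polynomial $P(t)=\prod_j(t-\sin^2\alpha_j)$ is a multiple of the Chebyshev polynomial $T_n(1-2t)$. So the zeros of $P'$ are the numbers $\sin^2\beta_j$, and $-P'(0)/P(0)=2n^2$. This gives
\begin{equation}\label{cheb}
\Var X=\sum_j\csc^2\alpha_j=2n^2,\qquad\frac{\prod_j\sin^2\alpha_j}{\prod_j\sin^2\beta_j}=\frac1{2n}.
\end{equation}

For $0<s<1$, consider the kernel $\exp(-\frac18(u-u')^2-\frac{s^2}8(u+u')^2)$ on $\R$, normalised to have trace one. By Mehler's formula its eigenvalues are $(1-q)q^k$ for $k\ge0$, where $q=(1-s)/(1+s)$. Its entropy is therefore
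\[
g(s)=-\log s+r(s),\qquad r(s)=\log\frac{1+s}2+\frac{1-s}{2s}\log\frac{1+s}{1-s}.
\]
With $\Delta=\operatorname{diag}(\sin^2\alpha_j)$, the operator $\lambda=\Psi^2$ has kernel
\[
\lambda(u,u')\propto\exp\Big(-\frac18|u-u'|^2-\frac18\langle u+u',\Delta(u+u')\rangle\Big).
\]
Hence $\eta(\lambda)=\sum_jg(\sin\alpha_j)$.

Let $\sigma(x)$ have kernel $\int\Psi(v,u)\,\delta(x-\sum u_j)\,\Psi(u,v')\dd u$, so that $\int\sigma=\lambda$. Its trace is the density of $X$ at $x$. Its non-zero eigenvalues are proportional to those of the kernel $\lambda(u,u')$ restricted to the hyperplane $\sum u_j=x$. After a translation, the restricted kernel has the same form as $\lambda$, with $\Delta$ replaced by its compression to $(1,\dots,1)^\perp$. This compression has characteristic polynomial $P'/n$. Therefore
\[
\hh(\sigma)=\frac12\log(2\pi e\Var X)+\sum_jg(\sin\beta_j)-\sum_jg(\sin\alpha_j).
\]
The function $r(\sin\alpha)$ is $C^1$ on $[0,\pi/2]$, with end values $\log(e/2)$ and $0$. Comparing its trapezoidal and midpoint sums gives
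\[
\sum_jr(\sin\beta_j)-\sum_jr(\sin\alpha_j)\to-\frac12\log\frac e2 .
\]
With \eqref{cheb}, we obtain $\hh(\sigma)=\frac12\log(4\pi n)+o(1)$. By \eqref{varn}, it follows that $\hh(\sigma)-\frac12\log\Var(X-Y)\to\log\pi$.

Now fix $n$. The eigenfunctions $e_a$ of $\Psi$ are products of Hermite functions. Let $P_k$ project onto those of degree at most $k$. On the range of $P_k$, take the state $P_k\Psi/\|P_k\Psi\|_2$, and let $E(x)=F(x)$ have entries $\int e_a(u)e_b(u)\,\delta(x-\sum u_j)\dd u$. This is a pair, and $X-Y$ is symmetric.

As $k\to\infty$, the kernel of $P_k\Psi$ tends to that of $\Psi$ in Schwartz space, so the law and variance of $X-Y$ converge. Also $\eta(P_k\lambda)\to\eta(\lambda)$. The eigenvalues of $P_k\sigma(x)P_k$ increase to those of $\sigma(x)$, which are at most $(4\pi n^2)^{-1/2}<1/e$. So $\int\eta(P_k\sigma P_k)\to\int\eta(\sigma)$ by monotone convergence. To obtain $\Pi_n$, choose $k$ large in terms of $n$ and rescale to variance one.
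\end{proof}

For the chain rule, write $x=(x_1,x')\in\R\times\R^{d-1}$. Put $E_1(x_1)=\int E(x_1,x')\dd x'$, and define $F_1$ likewise. The \emph{marginal} $\Pi^1=(\Psi,E_1,F_1)$ is a pair on $\R$; call its density $p(x_1,y_1)$. Where $p>0$, the \emph{conditional pair} $\Pi^{x_1,y_1}$ acts on the ranges of $E_1=E_1(x_1)$ and $F_1=F_1(y_1)$, and is given by
\[
\Big(p^{-1/2}E_1^{1/2}\Psi F_1^{1/2},\ \ E_1^{-1/2}E(x_1,\cdot)E_1^{-1/2},\ \ F_1^{-1/2}F(y_1,\cdot)F_1^{-1/2}\Big).
\]
Its outcomes have the law of $(X',Y')$ given $(X_1,Y_1)=(x_1,y_1)$.

\begin{lemma}\label{chain}
We have $\hh(\Pi)\le\hh(\Pi^1)+\E\,\hh(\Pi^{X_1,Y_1})$. Consequently, with $D=X-Y$, any measurable predictors $b_k$ satisfy
\begin{equation}\label{predict}
\hh(\Pi)\le\frac12\sum_{k=1}^d\log\Big(\pi^2\,\E\big(D_k-b_k(D_1,\dots,D_{k-1})\big)^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma=\Psi^*E\Psi$ and $\sigma_1=\Psi^*E_1\Psi$. Directly from the definition,
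\[
\hh(\sigma)=\hh(\sigma_1)+\int\hh(\sigma(x_1,\cdot))\dd x_1 .
\]
Write $\mathsf D(\alpha\|\beta)=\tr\alpha(\log\alpha-\log\beta)$ for relative entropy, so that
\[
\hh(\sigma(x_1,\cdot))=-\int\mathsf D\big(\sigma(x_1,x')\,\|\,\sigma_1(x_1)\big)\dd x' .
\]
Relative entropy does not increase under completely positive trace-preserving maps \cite{Uhlmann}. Applying this to $\alpha\mapsto(F_1(y_1)^{1/2}\alpha F_1(y_1)^{1/2})_{y_1\in\R}$ gives
\[
\hh(\sigma(x_1,\cdot))\le\int\hh\big(F_1(y_1)^{1/2}\sigma(x_1,\cdot)F_1(y_1)^{1/2}\big)\dd y_1 .
\]
The integrand is $p(x_1,y_1)$ times the first of the two conditional entropies of $\Pi^{x_1,y_1}$. Exchange the roles of $E$ and $F$ and average to get the first assertion. Then \eqref{predict} follows by induction on $d$, using Lemma \ref{variance} for the marginal and Jensen's inequality for the logarithm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmQ}]
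Suppose first that $d=1$, and write $D=X-Y$. We reveal $D$ through many weak observations, as in stochastic localisation \cite{Eldan}. The noise is supplied by Lemma \ref{gauss}, so that nothing is lost in \eqref{predict}.

Let $Z$ be a standard normal variable independent of $D$, and put
\[
m(t)=\inf_b\E\big(D-b(\sqrt t\,D+Z)\big)^2 .
\]
The infimum may be taken over bounded continuous $b$. The function $m$ is bounded and non-increasing, and $m(t)\le1/t$. De Bruijn's identity, in the form given in \cite{GSV}, states that
\begin{equation}\label{immse}
\frac12\int_0^Tm(t)\dd t=\HH\big(D+T^{-1/2}Z\big)-\frac12\log\frac{2\pi e}T .
\end{equation}

Fix $T>0$ and an integer $M\ge1$, and let $\delta=T/M$. Form the tensor product of $\Pi$ with $M$ copies of $\Pi_n$, whose differences we call $Z_1,\dots,Z_M$. After a linear change of variables of determinant $\pm1$, the difference vector of this pair is
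\[
\big(Z_1+\sqrt\delta D,\ \dots,\ Z_M+\sqrt\delta D,\ D\big).
\]
For $k\ge1$, the sum of the first $k$ coordinates, divided by $\sqrt k$, tends in law to $\sqrt{k\delta}\,D+Z$ as $n\to\infty$, jointly with $D$. So for $0\le k\le M$, the first $k$ coordinates predict $D$ with mean square error at most $m(k\delta)+o(1)$. For $k<M$, they therefore predict the next coordinate with mean square error at most $1+\delta m(k\delta)+o(1)$.

Apply \eqref{predict} and let $n\to\infty$. The term $M\log\pi$ appears on both sides and cancels, leaving
\[
\hh(\Pi)\le\frac12\sum_{k=0}^{M-1}\log\big(1+\delta m(k\delta)\big)+\frac12\log\frac{\pi^2}T .
\]
Use $\log(1+s)\le s$, let $M\to\infty$, and apply \eqref{immse}. This yields
\[
\hh(\Pi)\le\HH\big(D+T^{-1/2}Z\big)-\frac12\log\frac{2e}\pi .
\]
Entropy is upper semicontinuous under convergence in law with convergent second moments. Letting $T\to\infty$ therefore proves the case $d=1$.

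For $d>1$, conditioning reduces entropy, so $\HH(D)\ge\HH(D_1)+\HH(D'\,|\,X_1,Y_1)$. The inequality follows by induction from the first assertion of Lemma \ref{chain}. Finally, for the pairs $\Pi_n^{\otimes d}$ we have $\HH(X-Y)\le\frac d2\log(2\pi e)$ and $\hh\to d\log\pi$. So the constant is optimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmH}]
Let $A$ be a step function and $S=\int A$, normalised so that $\|f_A\|_1=\tr S^2=1$. Take $\Psi=S$ and $E=F=S^{-1/2}AS^{-1/2}$. Then $(X,Y)$ has density $\tr A(x)A(y)$, so $X-Y$ has density $f_A$.

Relative entropy is at most the sandwiched R\'enyi divergence of order two \cite{MDSFT}. That is, if $\alpha\ge0$ has trace one and $\beta>0$, then
\[
\mathsf D(\alpha\|\beta)\le\log\tr\big((\beta^{-1/4}\alpha\beta^{-1/4})^2\big) .
\]
Apply this to the block diagonal matrices with blocks $\int_{Q_i}S^{1/2}AS^{1/2}$ and $|Q_i|S^2$, where the $Q_i$ are the cells of $A$. We get
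\[
-\hh(\Pi)\le\log\int\tr A^2=\log f_A(0).
\]
Theorem \ref{thmQ} and Lemma \ref{reduce} now give \eqref{onesided}. Adding \eqref{onesided} for $f$ and for $\hat f\in\PP^d$ gives the second assertion.
\end{proof}

\section{Proof of sharpness}\label{lower}

We turn the pairs of Lemma \ref{gauss} into members of $\PP^d$ by restricting their tensor powers to typical subspaces, as in \cite{Schumacher}.

\begin{lemma}\label{moment}
There are $g_d\in\PP^d$ with $\hat{g_d}=g_d$, $\int g_d=1$ and $\int|x|^2g_d\le(1+o(1))d/\pi^2$.
\end{lemma}

\begin{proof}
Fix $\eps>0$. By rescaling a pair from Lemma \ref{gauss}, we obtain a pair $(\lambda_0^{1/2},E_0,E_0)$ on $\R$ with
\[
\hh=3\eps,\qquad V\coloneqq\E(X-Y)^2\le e^{7\eps}/\pi^2 .
\]
Let $(\lambda^{1/2},E,E)$ be its $d$-th tensor power. Put $\sigma=\lambda^{1/2}E\lambda^{1/2}$ and $s=\eta(\lambda_0)$.

Let $P$ be the spectral projection of $\lambda$ onto the eigenvalues that are at least $e^{-d(s+\eps)}$. Let $\tilde\sigma(x)$ be the part of $\sigma(x)$ whose eigenvalues are at most $e^{-d(s+2\eps)}$. The eigenvalues of $\lambda$ and $\sigma(x)$ are products of $d$ factors, with entropy per factor $s$ and $s+3\eps$ respectively. So the law of large numbers gives $\tr P\lambda\to1$ and $\int\tr\tilde\sigma\to1$ as $d\to\infty$.

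Put $C=P\lambda^{-1/4}$, $A=C\tilde\sigma C$ and $f=f_A$. Then
\[
f(0)\le\|C\|^4\int\tr\tilde\sigma^2\le e^{-\eps d},
\]
while by Cauchy--Schwarz
\[
\int f=\Big\|\int A\Big\|_2^2\ge\Big(\tr\lambda^{1/2}\!\int A\Big)^2=\Big(\int\tr P\tilde\sigma\Big)^2\to1 .
\]

To bound the second moment, consider the seminorm $\mathcal N$ on matrices given by
\[
\mathcal N(U)^2=\iint|x-y|^2\,\|E(x)^{1/2}UE(y)^{1/2}\|_2^2\dd x\dd y .
\]
We have $\mathcal N(\lambda^{1/2})^2=dV$. Since $\|\int|x|^2E\|=O_\eps(d)$, we also have $\mathcal N(U)^2=O_\eps(d)\|U\|_2^2$. Now $A\le C\sigma C$ and $\|(I-P)\lambda^{1/2}\|_2\to0$, so
\[
\int|x|^2f\le\mathcal N(P\lambda^{1/2})^2\le d\,(V+o(1)).
\]

Let $f_1$ be the convolution of $f$ with the Gaussian density of covariance $\eps I$. Then $g=f_1+\hat{f_1}$ lies in $\PP^d$ and satisfies $\hat g=g$. Moreover
\[
\int|\xi|^2\hat{f_1}\le f(0)\sup_\xi|\xi|^2e^{-2\pi^2\eps|\xi|^2}\to0 .
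\]
Hence $\int|x|^2g\big/\int g\le d\,(V+\eps+o(1))$. Normalise $g$, and let $\eps\to0$ slowly with $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsharp}]
Take $g_d$ from Lemma \ref{moment}. Gaussians maximise entropy for a given second moment, so $\HH(g_d)\le\frac d2\log(2e/\pi)+o(d)$. Theorem \ref{thmH} gives the reverse inequality.

For the $L^2$ norm we test against Gaussians, as in \cite{Ed2}. For $\Re w\ge0$, let $\varphi_d(w)=\int g_d(x)e^{-\pi w|x|^2}\dd x$. Since $\|g_d\|_1=\|\hat{g_d}\|_1=1$, we have $|\varphi_d(w)|\le\min(1,|w|^{-d/2})$. Let $U$ be the Poisson integral, on the right half-plane, of the boundary function $iv\mapsto-\frac12\log^+|v|$. Then
\[
u_d\coloneqq\frac1d\log|\varphi_d|-U
\]
is subharmonic and non-positive. For $w>0$,
\[
U(w)=-\frac1\pi\int_1^\infty\frac{w\log v}{w^2+v^2}\dd v,
\]
so $U(1)=-G/\pi$ and $U(w)=-w/\pi+O(w^3)$. Jensen's inequality and the moment bound give $\frac1d\log\varphi_d(w)\ge-(1+o(1))w/\pi$. Thus
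\begin{equation}\label{flat}
\liminf_{d\to\infty}u_d(w)\ge-O(w^3)\qquad(0<w<1).
\end{equation}

Suppose that $\varphi_d(1)\le e^{-d(G/\pi+2\delta)}$ for some $\delta>0$ and infinitely many $d$. We have $|\varphi_d(w)|\le\varphi_d(1)$ when $\Re w\ge1$. So for these $d$, the bound $u_d\le-\delta$ holds on a fixed disc $\{|w-b|\le\rho|w+b|\}$ inside $\{\Re w\ge1\}$, where $b>1$ is close to $1$ and $\rho$ is small. Outside this disc, the maximum principle gives
\[
u_d(w)\le-\frac{\delta}{\log(1/\rho)}\log\Big|\frac{w+b}{w-b}\Big| .
\]
For small $w>0$ the right side is at most a fixed negative multiple of $w$, which contradicts \eqref{flat}. Hence $\varphi_d(1)\ge e^{-dG/\pi-o(d)}$. By Cauchy--Schwarz,
\[
\|g_d\|_2^2\ge2^{d/2}\varphi_d(1)^2\ge\gamma^de^{-o(d)},
\]
and Theorem \ref{thmL2} supplies the matching upper bound.
\end{proof}

\end{document}
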